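# A locking theorem for three-dimensional Hellinger–Reissner and other nodal elements in linear elasticity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study hexahedral elements for nearly incompressible elasticity whose only shared unknowns are the vertex displacements. They include the hybrid Hellinger–Reissner, mean-dilatation and enhanced strain bricks. We prove that every stable element of this kind that passes the patch test locks completely on meshes arbitrarily close to Cartesian ones: the discrete displacement tends to zero for every load. The worst-case error has order $\min\{1,h\sqrt{\lambda/\mu}\}$, as for the plain displacement element. First-order convergence uniform in $\lambda$ requires further unknowns on a fixed fraction of the cells, and fewer than one per cell suffice. The same mechanism shows that the $Q_1$–$P_0$ velocity and the MITC4 rotation can fail to converge on shape-regular meshes.

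## 1 Introduction

Mixed variational principles are the standard remedy for volumetric locking, the loss of accuracy of displacement elements when the ratio $\lambda/\mu$ of the Lamé constants is large [2]. On hexahedral meshes, the cheapest mixed schemes eliminate all auxiliary fields cell by cell and keep only the displacements of the vertices. We call them *nodal elements*.

Such elements have been in daily use for decades. Examples are the mean-dilatation or $Q_1$–$P_0$ element [16, 19], the uniform strain element with hourglass control [13], the hybrid Hellinger–Reissner elements [20, 21], the enhanced strain elements [25] and the lowest-order nodal virtual elements [15]. Their theory covers only special meshes. The $Q_1$–$P_0$ velocity converges on rectangular grids [17, 22] and on meshes with a suitable macroelement structure [23, 26]. The uniform estimates for enhanced strain, hybrid stress and MITC4 elements also restrict the mesh [8, 12, 27]. The known defects concern the inf-sup constant and the pressure [7, 24]. To our knowledge, it has remained undecided whether the displacement itself converges, uniformly in $\lambda$, on all shape-regular meshes.

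Dassi, Lovadina and Visinoni [9] follow a different route. Their Hellinger–Reissner virtual element has six unknowns on each face, hence about eighteen per hexahedron after hybridization [10], against three for a nodal brick. They close by asking for schemes with reduced or minimal degrees of freedom, possibly based on other variational principles. In the present paper we show that the reduction cannot go as far as the vertices, whichever principle produces the element matrix.

- **Complete locking.** There are slightly perturbed Cartesian meshes on which, for every stable nodal element passing the patch test and every load, the discrete displacement tends to zero when $\lambda h^2/\mu\to\infty$ (Theorem 4.4).
- **The sharp error.** On a periodic mesh with planar faces, and also in two dimensions, the error has exact order $\min\{1,h\sqrt{\lambda/\mu}\}$ (Theorem 4.7).
- **The number of face unknowns.** If only $M$ of the $N$ cells are enriched, the error for large $\lambda$ is at least of order $\min\{1,h\sqrt{N/M}\}$. Conversely, fewer than $N$ scalar face unknowns restore first-order convergence (Theorem 4.8).

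The closest earlier impossibility result is MacNeal's theorem [18], which concerns the bending of slender trapezoids. We borrow the checkerboard pressures, and the observation that a mesh perturbation can turn them into active constraints, from Sani et al. [24]. Trapezoidal meshes were used as counterexamples in [1]. The new step is to choose the perturbation so that these constraints act on the smooth part of the displacement.

Section 2 recalls the problem, and Section 3 describes the elements and the meshes. Section 4 contains the analysis. Section 5 applies it to Stokes flow, virtual elements and plates, and Section 6 concludes.

**Space notation.** We write $\|\cdot\|_A$ for the $L^2(A)$ norm and $|\cdot|_{1,A}$ for the $H^1(A)$ seminorm, omitting $A=\Omega$. The relation $X\lesssim Y$ means $X\le CY$ with $C$ independent of $h$ and $\lambda$. The constant may depend on fixed smooth functions that appear in the statement.

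**Mesh notation.** A cell is the image of the unit cube under a trilinear bijection $F_K$. A family of conforming meshes is *regular* if $|DF_K|\lesssim h$ and $|DF_K^{-1}|\lesssim h^{-1}$ for all cells. We denote by $N$ the number of cells and by $\Pi_0$ the cellwise mean.

## 2 The elasticity problem in mixed form

Let $\Omega=(0,1)^3$, with coordinates $(x,y,z)$, and let $S=(0,1)^2$. We scale the equations so that $2\mu=1$, and assume $\lambda\ge1$. Set $\mathbb C\tau=\tau+\lambda\,\mathrm{tr}(\tau)I$ and $\mathbb D=\mathbb C^{-1}$.

Given $f\in[L^2(\Omega)]^3$, the Hellinger–Reissner problem seeks a symmetric $L^2$ tensor $\sigma$ and $u\in[H^1_0(\Omega)]^3$ such that
$$
(\mathbb D\sigma,\tau)-(\tau,\varepsilon(u))=0,\qquad(\sigma,\varepsilon(v))=(f,v)\tag{2.1}
$$
for all $\tau$ and $v$ in the same spaces. As $\lambda\to\infty$, $u$ converges in $H^1$ to the Stokes velocity with load $f$. This limit vanishes only if $f$ is a gradient.

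## 3 The nodal elements

### 3.1 The local spaces

Let $V_h(K)$ be the space of vector fields $v$ such that $v\circ F_K$ is trilinear. It contains the linear fields, and its degrees of freedom are the 24 vertex values. The global space $V_h$ consists of the continuous fields that belong to $V_h(K)$ on each cell and vanish on $\partial\Omega$. We write $I_h$ for nodal interpolation and set
$$
\operatorname{div}_hv:=\Pi_0\operatorname{div}v .
$$

### 3.2 The local forms

A nodal element assigns to each cell a symmetric bilinear form $a_K$ on $V_h(K)$, after elimination of all internal variables. We assume:

- **(H1) Patch test.** $a_K(\xi,v)=(\mathbb C\varepsilon(\xi),\varepsilon(v))_K$ for all linear $\xi$ and all $v\in V_h(K)$.
- **(H2) Stability.** $a_K(v,v)\ge c_0\|\varepsilon(v)\|_K^2$, with $c_0>0$ independent of $K$, $h$ and $\lambda$.

For one upper bound we also use:

- **(H3) Continuity.** $a_K(v,v)\lesssim\lambda|v|_{1,K}^2$.

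**Hybrid stress elements.** Discretizing (2.1) with a local stress space $\Sigma(K)$ gives
$$
a_K(v,v)=\max_{\tau\in\Sigma(K)}\ 2(\tau,\varepsilon(v))_K-(\mathbb D\tau,\tau)_K .
$$
If $\Sigma(K)$ contains the constants, the maximizer for a linear field $\xi$ is $\mathbb C\varepsilon(\xi)$, so (H1) holds. Condition (H3) is automatic, and (H2) is the usual absence of spurious zero-energy modes.

**Other elements.** The plain displacement element satisfies (H1)–(H3). So does the mean-dilatation element, $a_K(v,v)=\|\varepsilon(v)\|_K^2+\lambda\|\operatorname{div}_hv\|_K^2$. The elements of [13, 25] satisfy (H1) by design.

The following splitting is familiar from the free formulation [4] and from virtual elements.

**Lemma 3.1.** *Under (H1) and (H2),*
$$
a_K(v,v)\ge\|\Pi_0\varepsilon(v)\|_K^2+\lambda\|\operatorname{div}_hv\|_K^2+c_0\|\varepsilon(v)-\Pi_0\varepsilon(v)\|_K^2 .
$$

*Proof.* Take a linear $\xi$ with $\varepsilon(\xi)=\Pi_0\varepsilon(v)$. By (H1), $a_K(\xi,v-\xi)=0$. Hence $a_K(v,v)=a_K(\xi,\xi)+a_K(v-\xi,v-\xi)$. Apply (H1) to the first term and (H2) to the second. ∎

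### 3.3 The discrete scheme

With $a_h=\sum_Ka_K$, the scheme seeks $u_h\in V_h$ such that
$$
a_h(u_h,v)=(f,v)\qquad\forall v\in V_h.\tag{3.1}
$$
Lemma 3.1 and Korn's inequality give
$$
|u_h|_1+\sqrt\lambda\,\|\operatorname{div}_hu_h\|\lesssim\|f\| .\tag{3.2}
$$

### 3.4 The meshes

Let $h=1/n$ and $0<a\le1/8$. We move the vertex $(ih,jh,kh)$ of the Cartesian grid by
$$
a\,h\,(-1)^{i+j}\,\delta_k(ih,jh).\tag{3.3}
$$
Here $\delta_k$ is a horizontal vector field on $\overline S$, tangent to $\partial S$, with $|\delta_k|\le1$.

The piecewise trilinear map $\Phi$ with these vertex images satisfies $|D\Phi-I|\le2\sqrt3\,a<1/2$ and preserves each face of $\Omega$. It is therefore a bi-Lipschitz map of $\Omega$ onto itself, and the meshes are regular, uniformly in $a$. We write $\hat v=v\circ\Phi$. A *layer* is the set of cells between two consecutive planes $z=kh$.

**Periodic meshes.** Take $\delta_k=e_1$ at the vertices with $0<i<n$, and $\delta_k=0$ at the others. Outside the two columns adjacent to $x=0$ and $x=1$, the cells are congruent right prisms over isosceles trapezoids. A horizontal section gives the two-dimensional periodic mesh.

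**Layered meshes.** Arrange the fields
$$
\sin(p\pi x)\,y^l\,e_1\quad(p\ge1,\ l\ge0),\qquad\cos(p\pi x)\,y^{l+1}(1-y)\,e_2\quad(p\ge0,\ l\ge0),\tag{3.4}
$$
with $p,l$ integers, in a sequence $\delta^{(1)},\delta^{(2)},\dots$ For even $k$, let $2^\nu$ be the largest power of two dividing $k+2$, and set $\delta_k=\delta_{k+1}=\delta^{(\nu)}$. Thus the layers with $\delta^{(\nu)}$ on both planes recur every $2^{\nu+1}$ layers.

## 4 Locking analysis

In Sections 4.1 and 4.2 all constants are independent of $a$, which may vary with $h$.

### 4.1 The discrete divergence in a layer

Consider a layer $\Lambda$ whose two planes are moved by the same field, parallel to $e_1$. There $\Phi=(x+g(x,y),y,z)$, where $g$ is piecewise bilinear on the square grid of $S$.

For a continuous, cellwise trilinear field $v$, let $w=(w_1,w_2)$ be the horizontal part of $\hat v$ on the midplane of $\Lambda$, and let $W=\partial_z\hat v_3$. These functions are continuous and piecewise bilinear on $S$. If $K$ corresponds to the square $Q$, a change of variables gives
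$$
\int_K\operatorname{div}v=h\int_QBv,\qquad Bv:=\partial_xw_1+\partial_yw_2+g_x\partial_yw_2-g_y\partial_xw_2+(1+g_x)W.\tag{4.1}
$$
Let $\chi$ equal $(-1)^{i+j}$ on the square with lower left corner $(ih,jh)$, and on the cells that correspond to it.

**Lemma 4.1.** *Let both planes of $\Lambda$ carry the field $\alpha e_1$, with $\alpha$ smooth on $\overline S$. Define*
$$
L_\alpha(w):=\int_S2\alpha_{xy}\,w_1+(3\alpha_{xx}-\alpha_{yy})\,w_2 .
$$
*If $v$ vanishes on the lateral boundary of $\Lambda$, then*
$$
h^{1/2}|L_\alpha(w)|\lesssim(ah)^{-1}\|\operatorname{div}_hv\|_\Lambda+h\,|v|_{1,\Lambda}.\tag{4.2}
$$

*Proof.* Put $R=\|\nabla w\|_S+\|W\|_S$, so that $R\lesssim h^{-1/2}|v|_{1,\Lambda}$. We test $Bv$ with two piecewise constant functions.

*The checkerboard.* In one dimension, let $b_i$ be an interior hat function and let $\chi_1=(-1)^i$ on $(ih,(i+1)h)$. Let $\gamma$ be piecewise linear with $\gamma(ih)=(-1)^i\alpha_i$. Direct integration gives
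$$
\begin{aligned}
\int\chi_1b_i&=0,&\int\chi_1\gamma'b_i&=-\tfrac12(\alpha_{i+1}+2\alpha_i+\alpha_{i-1}),\\
\int\chi_1\gamma\,b_i&=-\tfrac h6(\alpha_{i+1}-\alpha_{i-1}),\qquad&\int\chi_1\gamma\,b_i'&=\tfrac12(\alpha_{i+1}-2\alpha_i+\alpha_{i-1}).
\end{aligned}
$$
For $b=b_i(x)b_j(y)$, tensor products of these identities show that $b$, $\partial_xb$ and $\partial_yb$ are orthogonal to $\chi$. With derivatives of $\alpha$ evaluated at $(ih,jh)$, they also give
$$
\int_S\chi\,(g_x\partial_yb-g_y\partial_xb)=ah^3\big(\alpha_{xx}-\alpha_{yy}+O(h)\big),\qquad\int_S\chi\,g_xb=ah^3\big(\tfrac23\alpha_y+O(h)\big).
$$
Both $w$ and $W$ are combinations of such $b$, and $\int_Sb=h^2$. Hence
$$
\int_S\chi\,Bv=ah\int_S\Big[(\alpha_{xx}-\alpha_{yy})w_2+\tfrac23\alpha_yW\Big]+O(ah^2R).\tag{4.3}
$$

*A smooth function.* Let $\psi=\alpha_y$, and let $\psi_h$ be its mean on each square. Replacing $\psi_h$ by $\psi$ in $\int_S\psi_hBv$ costs $O(hR)$.

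We claim that the terms of $\int_S\psi\,Bv$ containing $g$ are also $O(hR)$. First, since $w_2=0$ on $\partial S$ and $|g|\le h$,
$$
\int_S\psi\,(g_x\partial_yw_2-g_y\partial_xw_2)=-\int_Sg\,(\psi_x\partial_yw_2-\psi_y\partial_xw_2)=O(hR).
$$
Next, $\psi W$ differs from its nodal interpolant by $O(h\|W\|_S)$ in $L^2$. The vertex values of $g$ satisfy $g_{i+1,j}-g_{i-1,j}=O(h^2)$, so $\int_Sg_xb=O(h^3)$ for each $b$. It follows that $\int_S\psi g_xW=O(hR)$, which proves the claim. Integrating the remaining terms by parts,
$$
\int_S\psi_h\,Bv=\int_S\big[\alpha_yW-\alpha_{xy}w_1-\alpha_{yy}w_2\big]+O(hR).\tag{4.4}
$$

*The combination.* For $q=\chi-\frac23ah\,\psi_h$, the terms with $W$ in (4.3) and (4.4) cancel, and
$$
\int_Sq\,Bv=\tfrac13ah\,L_\alpha(w)+O(ah^2R).
$$
The function $q$ is bounded and piecewise constant. By (4.1), the left side is at most $Ch^{-1/2}\|\operatorname{div}_hv\|_\Lambda$ in modulus. ∎

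Exchanging $x$ and $y$, a layer carrying $\beta e_2$ gives the same bound for
$$
L'_\beta(w):=\int_S2\beta_{xy}\,w_2+(3\beta_{yy}-\beta_{xx})\,w_1 .
$$

### 4.2 Complete locking

We first check that the functionals associated with (3.4) determine $w$.

**Lemma 4.2.** *Let $w\in[H^1_0(S)]^2$. If $L_\alpha(w)=0$ and $L'_\beta(w)=0$ for all fields $\alpha e_1$ and $\beta e_2$ in (3.4), then $w=0$.*

*Proof.* Fix $\kappa=p\pi$ and define two functions in $H^1_0(0,1)$ by
$$
c(y)=\int_0^1w_1\cos(\kappa x)\,dx,\qquad s(y)=\int_0^1w_2\sin(\kappa x)\,dx .
$$
Let $p\ge1$. By density of polynomials,
$$
\int_0^12\kappa A'c-(3\kappa^2A+A'')\,s=0,\qquad\int_0^1-2\kappa E's+(3E''+\kappa^2E)\,c=0
$$
for all $A,E\in C^2[0,1]$ with $E(0)=E(1)=0$. Consequently
$$
s''+2\kappa c'+3\kappa^2s=0,\qquad3c''+2\kappa s'+\kappa^2c=0 .
$$
In particular $s$ and $c$ are smooth on $[0,1]$. Since $A(0)$ is arbitrary, we also get $s'(0)=0$.

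The solutions with $s(0)=s'(0)=c(0)=0$ form a one-dimensional space, given by
$$
s=-C\,\kappa y\sin(\kappa y),\qquad c=C\big(2\sin(\kappa y)-\kappa y\cos(\kappa y)\big).
$$
The condition $c(1)=0$ reads $Cp\pi(-1)^p=0$, so $c=s=0$.

For $p=0$ the second identity gives $c''=0$, hence $c=0$. Completeness of the cosine and sine systems concludes the proof. ∎

**Proposition 4.3.** *On the layered meshes, let $v_h\in V_h$ be bounded in $H^1$ and satisfy $\|\operatorname{div}_hv_h\|=o(ah)$ as $h\to0$. Then $v_h\to0$ weakly in $H^1$.*

*Proof.* Let $v$ be the weak limit of a subsequence. Since $\Phi$ moves points by less than $h$, we have $\|v_h-\hat v_h\|\lesssim h|v_h|_1$. Thus $\hat v_h$ has the same weak limit. Moreover $\operatorname{div}v=0$, because $(\operatorname{div}v_h,\psi)=(\operatorname{div}_hv_h,\psi)+O(h)$ for smooth $\psi$.

Fix a field $\alpha e_1$ in (3.4) and set $F_h(z)=L_\alpha(\hat v_h(\cdot,\cdot,z))$. Then $\|F_h'\|_{(0,1)}\lesssim|v_h|_1$. The midplanes $z=z_r$ of the layers carrying $\alpha e_1$ are equally spaced, at a fixed multiple of $h$. For small $h$, the one-dimensional Poincaré inequality and Lemma 4.1 give
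$$
\|F_h\|_{(0,1)}^2\lesssim h\sum_r|F_h(z_r)|^2+h^2\|F_h'\|^2_{(0,1)}\lesssim(ah)^{-2}\|\operatorname{div}_hv_h\|^2+h^2|v_h|_1^2\to0 .
$$
Hence $L_\alpha(v(\cdot,\cdot,z))=0$ for almost every $z$. The same argument applies to each $L'_\beta$.

The list (3.4) is countable, so Lemma 4.2 yields $v_1=v_2=0$. Then $\partial_zv_3=\operatorname{div}v=0$, and the boundary condition gives $v_3=0$. ∎

**Theorem 4.4.** *Consider any nodal element satisfying (H1) and (H2), any load $f\in[L^2(\Omega)]^3$, and the layered meshes. If $h\to0$ and $\lambda a^2h^2\to\infty$, then*
$$
\|u_h\|_{H^1(\Omega)}\to0 .
$$
*In particular, unless $f$ is a gradient, the relative displacement error tends to one in both $L^2$ and $H^1$.*

*Proof.* By (3.2), $u_h$ is bounded in $H^1$ and $\|\operatorname{div}_hu_h\|\lesssim\lambda^{-1/2}=o(ah)$. Proposition 4.3 gives $u_h\to0$ weakly. Therefore
$$
|u_h|_1^2\lesssim a_h(u_h,u_h)=(f,u_h)\to0 .
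$$
The exact solution tends to the Stokes velocity, which proves the last assertion. ∎

### 4.3 Error estimates

Theorem 4.4 uses the clamped lateral boundary and cells with warped faces. We now exhibit a local obstruction that needs neither. From here on $a$ is fixed, and constants may depend on it.

We work on the periodic meshes. The arguments also cover two dimensions, by regarding a plane field as independent of $z$, with zero third component. Set
$$
\rho(u):=\partial_x\partial_yu_1+\partial_x^2u_2+\tfrac13\partial_y\partial_zu_3 .
$$

A *tile* is a block of $m\times m$ cells, $m\ge4$, in a single layer and away from the two outer columns. On a tile, let $\varphi$ be the distance from the outer ring of cells, counted in cells and divided by $m$. Then $0\le\varphi\le1$, adjacent values differ by at most $1/m$, and the mean of $\varphi$ is bounded below by an absolute constant.

**Lemma 4.5.** *Let $T$ be a tile.*

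*(i) If $e$ is continuous and cellwise trilinear on $T$, then*
$$
\Big|\int_T\chi\varphi\operatorname{div}e\Big|\lesssim\frac1m\int_T|\nabla e| .
$$

*(ii) If $u\in C^3(\overline\Omega)$ and $\operatorname{div}u=0$, then on $T$*
$$
\operatorname{div}_hI_hu=ah\,\chi\,\rho(u)+O(h^2).
$$

*Proof.* In local coordinates $(X,Y)\in(0,1)^2$ on a square $Q$, we have $\chi g=ah(1-2X)(1-2Y)$. Thus $|K|=h^3$, and the integrals over $Q$ of $g_x\partial_yw_2$ and $g_y\partial_xw_2$ vanish. Moreover $\chi\int_Qg_xW=\frac{ah}3\int_Q\partial_yW$. Formula (4.1) becomes
$$
\int_K\operatorname{div}v=h\int_Q\Big(\partial_xw_1+\partial_yw_2+W+\frac{ah}{3}\chi\,\partial_yW\Big).\tag{4.5}
$$

(i) Apply (4.5) to $e$. The functions $\partial_xw_1$ and $W$ are linear in $y$ on each square and continuous across the edges $y=jh$. The integral of each over $Q$ is $h/2$ times the sum of its integrals over the two such edges of $Q$.

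Multiply by $\chi\varphi$ and sum over the tile. Since $\chi$ alternates and $\varphi$ vanishes on the outer ring, each edge integral is multiplied by a difference of adjacent values of $\varphi$. The term $\partial_yw_2$ is treated in the same way, using the edges $x=ih$.

In the last term $\chi^2=1$, and $\int_Q\partial_yW$ is the difference of two edge integrals of $W$. It too produces differences of $\varphi$. Bounding edge integrals by cell integrals through norm equivalence gives (i).

(ii) By Taylor's formula, the vertex values of $I_hu$ are
$$
u+ah(-1)^{i+j}\partial_xu+\tfrac12a^2h^2\partial_x^2u+O(h^3),
$$
evaluated at the Cartesian vertices. We insert each term in (4.5) and divide by $h^3$.

The first term contributes $\operatorname{div}u+\frac{ah}3\chi\,\partial_y\partial_zu_3+O(h^2)$, evaluated at the centre of the Cartesian cell. The last two terms contribute $O(h^2)$.

For the second term, consider a bilinear function with vertex values $(-1)^{i+j}G$. The mean over $Q$ of its $x$-derivative is
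$$
\frac{\chi}{2h}\big(G_{i,j+1}+G_{i+1,j+1}-G_{i,j}-G_{i+1,j}\big)=\chi\,\partial_yG+O(h\|G\|_{C^2}).
$$
Similarly, the mean of its $y$-derivative is $\chi\,\partial_xG+O(h\|G\|_{C^2})$, and its own mean is $O(h\|G\|_{C^1})$. The second term therefore contributes $ah\chi(\partial_y\partial_xu_1+\partial_x^2u_2)+O(h^2)$. Adding the contributions gives (ii). ∎

We allow a set of $M$ exceptional cells, on which nothing is assumed. Let $\Omega'$ be the union of the other cells, and put
$$
H:=\min\{1,\ h\sqrt{N/M}\},
$$
with $H=1$ if $M=0$.

**Proposition 4.6.** *Let $u\in C^3(\overline\Omega)$ satisfy $\operatorname{div}u=0$ and $\rho(u)\not\equiv0$. There are $c,c_*,h_0>0$ with the following property. If $h\le h_0$, $M\le c_*N$, and $v$ is continuous and cellwise trilinear on $\Omega'$, then*
$$
h^{-1}\|\operatorname{div}_hv\|_{\Omega'}+H^{-1}|u-v|_{1,\Omega'}\ge c.\tag{4.6}
$$
*No boundary condition is required, and only cells in a fixed compact subset of $\Omega$ are involved.*

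*Proof.* Choose a closed cube in $\Omega$ on which $\rho(u)$ does not vanish. Changing signs if necessary, assume that $\rho(u)$ is positive there.

Let $m=\lfloor c_1H/h\rfloor$, with $c_1$ small. The cube contains at least $c_2N/m^2$ disjoint tiles, where $c_2>0$ does not depend on $c_1$. Since $N/m^2\ge M/c_1^2$, we can fix $c_1$ so that at least half of these tiles contain no exceptional cell. Their union $\omega$ has measure bounded below. Decreasing $c_*$ and $h_0$ makes $m$ as large as we wish.

Set $q=\chi\varphi$ on each tile of $\omega$. For small $h$, Lemma 4.5(ii) gives $\int_\omega q\operatorname{div}I_hu\gtrsim h$. Write $I_hu=v+(I_hu-v)$, and use Lemma 4.5(i) together with $|u-I_hu|_1\lesssim h$. We obtain
$$
h\lesssim\|\operatorname{div}_hv\|_\omega+\frac1m\big(|u-v|_{1,\omega}+h\big).
$$
For large $m$ the term $h/m$ can be absorbed on the left. Finally $mh\gtrsim H$, which gives (4.6). ∎

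For the rest of the paper, fix $0\ne\Psi\in C_c^\infty(\Omega)$ and set
$$
u=(\partial_y\Psi,-\partial_x\Psi,0),\qquad f=-\operatorname{div}\varepsilon(u).\tag{4.7}
$$
This $u$ solves (2.1) for every $\lambda$. Moreover $\rho(u)=\partial_x(\partial_y^2-\partial_x^2)\Psi$ is not identically zero, as the Fourier transform shows.

**Theorem 4.7.** *Consider a nodal element satisfying (H1) and (H2), in two or three dimensions, with the data (4.7). Let*
$$
\mathcal E:=|u-u_h|_1+\sqrt\lambda\,\|\operatorname{div}_hu_h\| .
$$

*(i) On the periodic meshes, $\mathcal E\gtrsim\min\{1,h\sqrt\lambda\}$ for all small $h$ and all $\lambda\ge1$.*

*(ii) If (H3) also holds, then $\mathcal E\lesssim\min\{1,h\sqrt\lambda\}$ on every regular family of meshes.*

*(iii) On the periodic meshes, if $h\to0$ and $\lambda h^2\to\infty$, then $\liminf\|u-u_h\|>0$.*

*Proof.* (i) This is (4.6) with $M=0$.

(ii) The bound $\mathcal E\lesssim1$ follows from (3.2). Let $e=I_hu-u_h$, and let $\xi_K$ be the linear Taylor polynomial of $u$ at a point of $K$. It is divergence-free, so (H1) and (3.1) give
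$$
a_h(e,e)=\sum_K\Big[a_K(I_hu-\xi_K,e)+(\varepsilon(\xi_K-u),\varepsilon(e))_K\Big].
$$
By the Cauchy–Schwarz inequality, (H2) and (H3), the right side is at most $Ch\sqrt\lambda\,a_h(e,e)^{1/2}$. We conclude by Lemma 3.1, Korn's inequality and $|u-I_hu|_1\lesssim h$.

(iii) By (3.2), $\|\operatorname{div}_hu_h\|=o(h)$. Hence (4.6) gives $|u-u_h|_1\ge c/2$ for small $h$. On the other hand,
$$
(f,u-u_h)=\|\varepsilon(u)\|^2-2(\varepsilon(u),\varepsilon(u_h))+a_h(u_h,u_h).
$$
Since $u$ is smooth, $(\varepsilon(u),\varepsilon(u_h))=(\varepsilon(u),\Pi_0\varepsilon(u_h))+O(h)$. Lemma 3.1 then yields
$$
(f,u-u_h)\ge\|\varepsilon(u)-\Pi_0\varepsilon(u_h)\|^2+c_0\|\varepsilon(u_h)-\Pi_0\varepsilon(u_h)\|^2-Ch .
$$
By Korn's inequality, the two squares together dominate a multiple of $|u-u_h|_1^2$. Thus $(f,u-u_h)$ stays bounded away from zero. ∎

The theorem applies in particular to the plain displacement element. In the worst case over regular meshes, none of the modified elements improves on its order.

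### 4.4 The number of face unknowns

One normal unknown on every face is a known cure for locking [5, 11, 14]. We now determine, up to a constant factor, how many such unknowns are needed. Part (ii) below adapts the macroelement technique [6, 26].

**Theorem 4.8.**

*(i) On the periodic meshes, modify a nodal scheme arbitrarily on $M\le c_*N$ cells, for instance by adding unknowns on their faces. Keep (H1) and (H2) on the other cells. Assume that the modified cells have nonnegative energy and that, for the data (4.7), the total energy of the solution is bounded independently of $h$ and $\lambda$. Then, for $h$ small and $\lambda h^2$ sufficiently large,*
$$
|u-u_h|_{1,\Omega'}\gtrsim\min\{1,\ h\sqrt{N/M}\}.
$$
*Hence an $O(h)$ error, uniform in $\lambda$, requires $M\gtrsim N$.*

*(ii) On every sufficiently fine mesh of a regular family, one can add fewer than $N$ scalar face unknowns to the mean-dilatation element so that every solution $u\in H^2$ of (2.1) satisfies*
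$$
|u-u_h|_1\lesssim h\big(\|u\|_{H^2}+|\lambda\operatorname{div}u|_1\big).
$$

*Proof.* (i) Lemma 3.1 gives $\|\operatorname{div}_hu_h\|_{\Omega'}\lesssim\lambda^{-1/2}$. For large $\lambda h^2$, the first term in (4.6) is therefore at most $c/2$.

(ii) *Choice of the faces.* Divide $\Omega$ into cubes of side comparable to $Rh$, where $R$ is a large constant fixed below. Shrink each cube by twice the largest cell diameter, and call the cells meeting the shrunken open cube its *core*. The cores are disjoint, and each is connected through faces.

Choose a spanning tree of each core in the face-adjacency graph. Attach the remaining cells by breadth-first search from the cores. These additional paths have length bounded independently of $R$. We obtain a forest whose edges form a set $\mathcal F$ of fewer than $N$ faces.

Each tree defines a cluster of about $R^3$ cells. The faces separating it from other clusters lie within $O(h)$ of the boundary of its cube, so there are $O(R^2)$ of them.

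For each face in $\mathcal F$, add to $V_h$ the standard biquadratic face bubble, extended linearly into the two cells and multiplied by the unit normal at the centre of the face. Its flux is comparable to $h^2$. Call the enriched space $V_h^+$.

*The inf-sup condition.* Let $q$ be cellwise constant with zero mean, and let $\bar q$ be its mean on each cluster. The count of faces gives
$$
h\sum_F\|[\bar q]\|_F^2\lesssim R^{-1}\|\bar q\|^2,
$$
where the sum runs over the interior faces and $[\cdot]$ denotes the jump.

Choose $v\in[H^1_0(\Omega)]^3$ with $\operatorname{div}v=\bar q$ and $|v|_1\lesssim\|\bar q\|$. Its Clément interpolant $v_h\in V_h$ satisfies
$$
|v_h|_1^2+h^{-1}\sum_F\|v-v_h\|_F^2\lesssim|v|_1^2 .
$$
Integration by parts yields $(\operatorname{div}v_h,\bar q)\ge(1-CR^{-1/2})\|\bar q\|^2$. Fix $R$ so that the factor is at least $1/2$.

Since $q-\bar q$ has zero mean on each cluster, prescribing fluxes along the trees gives a combination $b$ of bubbles with $\operatorname{div}_hb=q-\bar q$ and $|b|_1\le C(R)\|q-\bar q\|$. For a sufficiently large constant $\theta$,
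$$
(\operatorname{div}(v_h+\theta b),q)\ge\tfrac12\|\bar q\|^2-C\|\bar q\|\,\|q-\bar q\|+\theta\|q-\bar q\|^2\gtrsim\|q\|^2 .
$$
Also $|v_h+\theta b|_1\lesssim\|q\|$. Hence $V_h^+$ and the cellwise constants satisfy a uniform inf-sup condition.

*The error.* Under this condition, the theory of penalized saddle point problems [6, Chapters 4 and 5] gives, uniformly in $\lambda$,
$$
|u-u_h|_1\lesssim\inf_{v\in V_h^+}|u-v|_1+\|(I-\Pi_0)\,\lambda\operatorname{div}u\| .
$$
Standard interpolation estimates finish the proof. ∎

## 5 Examples

The following examples are analytical consequences of Section 4.

**Example 1 (Stokes flow).** The $Q_1$–$P_0$ velocity satisfies $\operatorname{div}_hu_h=0$ and $|u_h|_1^2=(f,u_h)$. By Proposition 4.3, it tends to zero on the layered meshes for every load and every choice of positive amplitudes, even $a=e^{-1/h}$.

In two dimensions, Proposition 4.6 shows that the $H^1$ error stays bounded below on the periodic trapezoidal mesh, when the exact velocity is the $u$ of (4.7). Arbitrarily small perturbations also suffice in the plane. For $\alpha\in C_c^\infty(S)$, integration by parts and $\operatorname{div}u=0$ give $L_\alpha(u)=3\int_S\alpha\rho(u)$. Choose $|\alpha|\le1$ so that this is nonzero, and move the vertices by (3.3) with $\delta=\alpha e_1$. Lemma 4.1 gives $L_\alpha(\hat u_h)=O(h)$, whatever the amplitudes. Hence $u_h$ does not converge to $u$ in $L^2$.

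**Example 2 (nodal virtual elements).** In the patch test, the lowest-order virtual element [15] replaces the bilinear face integral by a vertex rule. This rule is exact for linear functions and invariant under reflections.

Away from the outer columns, each face of the periodic mesh is a rectangle or an isosceles trapezoid. On such a face, two linearly exact vertex rules differ by a multiple of the affine dependence among the four vertices. That dependence is odd under the mirror symmetry of the face, so two invariant rules coincide.

Thus (H1) holds on these cells, and for a stable scheme Lemma 3.1 gives $\|\operatorname{div}_hu_h\|=O(\lambda^{-1/2})$ there. By Proposition 4.6, the interpolant of the computed vertex values does not converge to $u$ in $H^1$ when $\lambda h^2\to\infty$. These meshes satisfy the regularity assumptions of [9], so the convergence theorem for the face-based scheme applies to them.

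**Example 3 (the MITC4 plate element).** For a clamped plate of thickness $t$, the MITC4 scheme [3] minimizes
$$
\tfrac12\mathcal B(\beta_h,\beta_h)+\tfrac{\kappa}{2t^2}\|\nabla\zeta_h-R_h\beta_h\|^2-(f_0,\zeta_h)
$$
over bilinear rotations $\beta_h$ and deflections $\zeta_h$. Here $\mathcal B$ is the coercive bending form and $\kappa>0$. The operator $R_h$ interpolates into the lowest-order edge elements and preserves tangential edge integrals.

Choose $f_0$ so that the Kirchhoff deflection is a nonzero $\Psi\in C_c^\infty(S)$. The energy identity gives $\|\nabla\zeta_h-R_h\beta_h\|\lesssim t$. On each cell,
$$
\int_K\operatorname{rot}\beta_h=\oint_{\partial K}(R_h\beta_h-\nabla\zeta_h)\cdot ds ,
$$
so an inverse estimate yields $\|\Pi_0\operatorname{rot}\beta_h\|\lesssim t/h$.

Apply Proposition 4.6 to the rotated field $(\beta_{h,2},-\beta_{h,1})$. On the periodic mesh, if $h\to0$ and $t=o(h^2)$, we obtain
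$$
\liminf|\nabla\Psi-\beta_h|_1>0 .
$$
The exact rotation tends to $\nabla\Psi$ in $H^1$ as $t\to0$. Therefore MITC4 does not converge uniformly in the thickness on general shape-regular meshes, and some mesh restriction, as in [12], is necessary.

## 6 Conclusions

No stable hexahedral element with only vertex displacements can both pass the patch test (H1) and be free of locking on all regular meshes. In three dimensions the locking can be complete. Robust first-order convergence needs a number of further unknowns proportional to the number of cells, and fewer than one per cell suffice.

The meshes were constructed for the purpose, and we make no claim about typical meshes. The results do not cover schemes that average the pressure over several cells throughout the mesh, or unsymmetric formulations. The scheme of Theorem 4.8(ii) does not have the continuous tractions of [9]. The best constant in the count of face unknowns is not determined here.
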